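\documentclass[onecolumn,11pt,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{De Sitter Space as a Random Tensor Network:\\
A Sharp Cosmic No-Hair Theorem for Every Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
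Bao, Cao, Carroll and Chatwin-Davies obtained a cosmic no-hair theorem for
the MERA model of de~Sitter space by assuming that the channel of one static
patch is a strict contraction. We prove that assumption for almost all
tensors at every bond dimension $\chi$, extend the conclusion to all
observers, and find the exact rate at large $\chi$. When one Haar-random
disentangler and one Haar-random isometry are repeated throughout the
network, the second eigenvalue of the patch channel has modulus
$(1+o(1))/\chi$. With overwhelming probability, every interval covering a
fraction $f$ of any time slice is independent of the initial state up to a
diamond-norm error $(Cf)^{\Delta}$. Here $C$ is a numerical constant, and the
exponent $\Delta=\log_2\chi-o(1)$ is optimal. The static patch forgets its
initial state in two steps and its initial entanglement in three, and its
final entropy is $2\ln\chi-o(1)$.
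\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive cosmological constant erases the record of initial conditions.
This is known for a wide class of classical cosmologies \cite{Wald} and for
massive quantum fields on a de~Sitter background \cite{QFT}. In field theory
the statement applies to every observer and comes with a definite rate. It is
reasonable to ask as much of a microscopic model of de~Sitter space.

One such model is the Multiscale Entanglement Renormalization Ansatz (MERA)
\cite{Vidal}, whose causal structure is that of an expanding
$(1+1)$-dimensional universe \cite{Beny,Czech}. Bao, Cao, Carroll and
Chatwin-Davies \cite{BCCC} identified the static patch with a two-site causal
cone, which evolves by iterating a quantum channel $\cE$. They supposed that
$\cE$ is a strict contraction, citing numerical evidence for random tensors,
and concluded that the patch tends to a fixed state. Their argument gives no
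rate, and it covers only the four stationary patches of the network.

Several related results are known. Giovannetti, Montangero and Fazio
\cite{GMF} related the eigenvalues of MERA channels to critical exponents,
appealing to the fact that generic channels are mixing. The closest result is
that of Kim and Kastoryano \cite{KK}. They bounded the correlation between an
interval and the top of a MERA by a power $f^{\nu}$ of its relative size,
assuming that the causal cone is governed by a transfer operator with scaling
dimension $\nu>0$. The value of $\nu$ is an input to their bound. Swingle
\cite{Swingle} argued that random tensors should give large scaling
dimensions, and Cao, Chemissany, Jahn and Zimbor\'as \cite{CCJZ} used
large-$\chi$ arguments for random scale-invariant MERA to estimate the overlap
of qubits in de~Sitter space. Hastings \cite{HastingsMERA} studied a MERA of
independent random tensors and conjectured a decay of correlations for it.

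For a single unstructured random channel with $K$ Kraus operators, the
nontrivial eigenvalues are expected to fill a disk of radius $K^{-1/2}$
\cite{Bruzda}. Upper bounds of that order have been proved in several
ensembles \cite{HastingsExp,GJN,LPG,Timhadjelt}. The channel $\cE$ has
$K=\chi^2$ but belongs to none of them, since it is built from two correlated
one-site channels. Bounding those two separately gives only the order
$\chi^{-1/2}$. There is a second difficulty as well. A general observer sees an
aperiodic sequence of different channels, and the convergence of such a
sequence is not controlled by the eigenvalues of its members (see
\cite{BCF}).

Below we first show that no-hair holds for all observers, for almost every
choice of tensors and every $\chi\geq2$. Our main result,
Theorem~\ref{thm:main}, then determines the rate at large $\chi$, with
matching upper and lower bounds. The tensors are drawn once and reused
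everywhere, and the upper bound holds simultaneously for all regions and all
times. Lastly we study the first few steps of the evolution and the entropy
of the final state, and draw a consequence for horizon complementarity. The
Haar averages are computed in two appendices.

\section{The MERA and the causal past of an observer}
\label{sec:setup}

We use the scale- and translation-invariant binary MERA. Layer $n\geq0$ is a
circle of $2^{n+2}$ sites, each carrying $\Hil_*=\mathbb{C}^\chi$. One time
step has two parts. An isometry $V:\Hil_*\to\Hil_*\otimes\Hil_*$ maps each
site $j$ to the pair $(2j,2j+1)$. A unitary disentangler $U$ then acts on each
pair $(2j+1,2j+2)$.\footnote{The ancillae of \cite{BCCC} are absorbed into
$V$. The same $V$, with the same orientation, acts at every site.}

Define the one-site channels
\begin{equation}
\cL(X)=\Tr_2 VXV^\dagger,\qquad \cR(X)=\Tr_1 VXV^\dagger,
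\end{equation}
and write $\Ad_U(X)=UXU^\dagger$. The sites $\{-1,0\}$ form a static patch,
with Hilbert space $\Hil_{\rm static}=\Hil_*\otimes\Hil_*$ and evolution
\begin{equation}
\cE=\Ad_U\circ(\cR\otimes\cL).
\end{equation}
We write $|\lambda_2|$ for the spectral radius of $\cE$ on traceless
operators.

Other observers need a wider cone. Call four consecutive sites a
\emph{window}. Every window in layer $n+1$ starts at a site $2j+1+c$ with
$c\in\{0,1\}$. Its state is obtained from the window starting at $j$ in layer
$n$ by a channel $\cD_c$. This channel applies four copies of $V$, applies
three copies of $U$ to the middle six legs, and keeps four consecutive legs
out of those six. Every window in layer $n$ is therefore obtained from the
four initial sites, up to a cyclic relabeling, by a product
\begin{equation}
\cD_w=\cD_{w_n}\cdots\cD_{w_1},\qquad w\in\{0,1\}^n .
\end{equation}
An observer's worldline corresponds to an infinite word $w$.

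An interval of $\ell$ sites meets at most $\lfloor\ell/2\rfloor+1$
disentanglers. Its causal past in the preceding layer is thus an interval of
$\ell'\leq\lfloor\ell/2\rfloor+2$ sites. Since $\ell'-4\leq(\ell-4)/2$, the
past fits in a window after $\lceil\log_2\ell\rceil$ steps.

On any system of dimension $d$, let $P(X)=\Tr(X)I/d$ and $Q=\id-P$. Thus $Q$
is the orthogonal projection onto traceless operators, and every channel
$\Phi$ satisfies
\begin{equation}
\Phi Q=Q\Phi Q. \label{eq:Q}
\end{equation}
For a superoperator, $\|\Phi\|$ denotes the norm induced by the
Hilbert--Schmidt norm $\|\cdot\|_2$. The diamond norm is
$\|\Phi\|_\diamond=\sup_{\|X\|_1\leq1}\|(\Phi\otimes\id)(X)\|_1$, with a
reference system as large as the input. The inequalities
$\|X\|_2\leq\|X\|_1\leq\sqrt d\,\|X\|_2$ give
\begin{equation}
\|\Phi\|_\diamond\leq\sqrt{d_{\rm in}d_{\rm out}}\;\|\Phi\|. \label{eq:norms}
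\end{equation}

Along an aperiodic worldline the state need not approach a fixed point, so we
measure hair by dependence on the initial state.

\begin{defn}
Let $S$ be a set of sites in one layer, and let $\Phi_S$ be the channel from
layer $0$ to $S$. The \emph{hair} of $S$ is
$h(S)=\|\Phi_SQ\|_\diamond=\|\Phi_S-\Phi_SP\|_\diamond$.
\end{defn}

The channel $\Phi_SP$ ignores its input. Small $h(S)$ therefore means that $S$
retains neither the initial state nor its entanglement with any other system.
We always have $h(S)\leq2$.

Suppose that for some $C\geq2$ and $\Delta>0$,
\begin{equation}
\|\cD_wQ\|_\diamond\leq C\,2^{-\Delta|w|}\quad\text{for all words }w,
\label{eq:words}
\end{equation}
where $|w|$ is the length of $w$. Let $S$ be an interval of $\ell$ sites in
layer $n$, covering the fraction $f=\ell/2^{n+2}$, and put
$r=\lceil\log_2\ell\rceil$. If $n>r$, then $\Phi_S$ consists of some $\cD_w$
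with $|w|=n-r$ followed by another channel. Since $2^{r-n}\leq8f$, we obtain
\begin{equation}
h(S)\leq C\,(8f)^\Delta. \label{eq:interval}
\end{equation}
If $n\leq r$, then $8f\geq1$ and \eqref{eq:interval} is trivial. This
reduction is the causal-cone argument of \cite{KK}. Our task is to prove
\eqref{eq:words} and to find the best $\Delta$.

\section{Cosmic no-hair as a generic property}

MERA channels form a set of measure zero among all channels, so the behavior
of a generic channel does not decide theirs. We will instead use a polynomial
that certifies contraction, and check that it does not vanish identically on
the MERA family.

\begin{thm}\label{thm:generic}
Let $\chi\geq2$.
\begin{enumerate}
\item[(a)] If $\cL$ and $\cR$ are invertible as linear maps, then $\cE$ is a
strict contraction in trace distance for every $U$. This condition holds for
almost every $V$.
\item[(b)] For $(U,V)$ in an open set of full measure, there are $C$ and
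$\Delta>0$ such that \eqref{eq:interval} holds for every interval in every
layer.
\end{enumerate}
\end{thm}

\pf
For a channel $\Phi$ with Kraus operators $K_i$, consider the positive
semidefinite form
\begin{equation}
g_\Phi(X)=\sum_{i,j}\big|\Tr(K_iXK_j^\dagger)\big|^2 .
\end{equation}
Its coefficients are quadratic in the entries of
$\sum_iK_i\otimes\overline{K_i}$, so its determinant $G(\Phi)$ is a polynomial
in $\Phi$.

If $G(\Phi)\neq0$, then $\Phi$ is a strict contraction. To see this, note that
a traceless Hermitian operator of trace norm $2$ is a convex combination of
differences $\psi-\phi$ of orthogonal pure states. By compactness, the
contraction coefficient is attained on such a pair (a standard fact
\cite{Ruskai}). It equals one only if the two outputs are orthogonal, that is,
only if $0=\Tr[\Phi(\psi)\Phi(\phi)]=g_\Phi(\ket\psi\bra\phi)$.

The pairs $(U,V)$ form a connected real-analytic manifold. A polynomial in
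their entries and conjugates that is nonzero at one point is therefore nonzero
on an open set of full measure.

(a) The numbers $\Tr(K_iXK_j^\dagger)$ are the matrix elements of the output
on the discarded legs. Hence $g_\cE(X)=\|(\cL\otimes\cR)(X)\|_2^2$, which is
nondegenerate when $\cL$ and $\cR$ are invertible. The choice
$V\ket x=\ket x\ket0$ gives $\cL=\id$, and $V\ket x=\ket0\ket x$ gives
$\cR=\id$. So neither $\det\cL$ nor $\det\cR$ vanishes identically.

(b) Take $V\ket x=\ket0\ket x$ and $U=(I+iF)/\sqrt2$, where $F$ is the swap.
One step maps site $j$ into the sites $(2j+1,2j+2)$ by the isometry
\begin{equation}
W\ket x=\big(\ket x\ket0+i\ket0\ket x\big)/\sqrt2 .
\end{equation}
For $N=I-\ket0\bra0$ we have
$W^\dagger(N\otimes I)W=W^\dagger(I\otimes N)W=N/2$. Each site of layer $n$
thus has $\langle N\rangle\leq2^{-n}$, whatever the initial state. As
$|w|\to\infty$, the channels $\cD_w$ therefore converge uniformly to
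$X\mapsto\Tr(X)\ket{0000}\bra{0000}$. This channel has $g(X)=\|X\|_2^2$ and
$G=1$.

It follows that for some $n_0$ the polynomial $\prod_{|w|=n_0}G(\cD_w)$ is
nonzero at this point. Wherever it is nonzero, the finitely many channels
$\cD_w$ with $|w|=n_0$ share a contraction coefficient smaller than one.
Cutting a long word into pieces of length $n_0$ and using the equivalence of
norms gives \eqref{eq:words}.
\eop

Part (a) establishes the hypothesis of \cite{BCCC}, and part (b) removes the
restriction to stationary patches. Neither part says how large $\Delta$ is.

\section{The rate of cosmic no-hair}

The de~Sitter entropy is modeled by $\ln\dim\Hil_{\rm static}=2\ln\chi$, so
the relevant regime is very large $\chi$. From now on, $U$ and $V$ are
independent and Haar distributed.

A heuristic suggests the answer. Each of $\cL$ and $\cR$ shrinks a typical
traceless operator by $\chi^{-1/2}$. An operator on one site of the patch
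loses one such factor in a step, but the disentangler then spreads it over
both sites, after which it should lose two factors per step. This would give
$|\lambda_2|\approx1/\chi$. It is not a proof, because the same tensors act at
every step, and the slowest mode is adapted to them and need not be typical.

Set
\begin{equation}
m=\big\lfloor\tfrac12\chi^{1/200}\big\rfloor,\qquad
\Delta=\Big(1-\frac9m\Big)\log_2\chi=\log_2\chi-o(1).
\end{equation}

\begin{thm}[Sharp cosmic no-hair]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\chi\geq10^{500}$. With probability at least
$1-\exp(-\chi^{1/200})$, the following hold for all layers $n$ at once. Every
interval $S$ covering a fraction $f$ of layer $n$ satisfies
\begin{equation}
h(S)\leq(2^{17}f)^{\Delta}. \label{eq:main}
\end{equation}
Every set $S$ of $\ell$ sites in layer $n$, connected or not, satisfies
$h(S)\leq C_{\ell,\chi}2^{-n\Delta}$, where $C_{\ell,\chi}$ depends only on
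$\ell$ and $\chi$.
\item[(b)] As $\chi\to\infty$, $\chi|\lambda_2|\to1$ in probability.
Consequently, for each fixed $\epsilon>0$, with probability tending to one no
bound $h(S)\leq Cf^{\log_2\chi+\epsilon}$ holds for all intervals, even with
$C$ depending on $\chi$, $U$ and $V$.
\end{enumerate}
\end{thm}

We have not optimized the constants. The threshold on $\chi$ is far below the
value $\chi\sim\exp(10^{122})$ proposed in \cite{BCCC}.

Both parts follow from one estimate, proved in Appendix~\ref{app:moments}. Its
essential feature is that the depth may grow as a power of $\chi$ while the
prefactor stays polynomial in the depth. Below, $\Tr\cE^n$ is the trace of
$\cE^n$ as a linear map on operators. It is real because $\cE$ preserves
Hermiticity.

\begin{prop}\label{prop:moments}
Let $\chi\geq10^{500}$, and let $k,n\geq1$ satisfy
$M\equiv kn\leq\chi^{1/100}$. Put $B=(4M)^{14}$ and $\eta=2MB^3\chi^{-1/2}$.
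\begin{enumerate}
\item[(i)] Let each of $T_1,\dots,T_k$ have the form
$\chi^{-4}\Tr[Y\cD_w(X)]$, where $|w|=n$, the operators $X$ and $Y$ are fixed
tensor products of one-site unitaries, and $\Tr X=0$. Then
\begin{equation}
|\Ex\,T_1\cdots T_k|\leq8B^{2k}\chi^{-M}.
\end{equation}
\item[(ii)] Let $n\geq3$ be odd and $Z=\chi^n(\Tr\cE^n-1)$. Let $\mu_k$ be the
$k$th moment of a standard real Gaussian. Then, with absolute implied
constants,
\begin{equation}
\Ex\,Z^k=\big[1+O(M^{7/2}\chi^{-4})\big]\mu_k\,n^{k/2}
+O\big(k!\,n^k\chi^{-1}+\eta B^{2k}\big).
\end{equation}
\end{enumerate}
\end{prop}

\subsection{All regions and all times}

\noindent{\bf Proof of Theorem~\ref{thm:main}(a):}
The $\chi^8$ tensor products of one-site Weyl (clock and shift) operators form
an orthogonal basis for the operators on a window. They are unitary, and all
but the identity are traceless. Each nonzero matrix element $T$ of $\cD_wQ$ in
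this basis has the form required in Proposition~\ref{prop:moments}(i), and so
does its complex conjugate.

Let $1\leq|w|=n\leq m$ and take $k=2m$. Then $M\leq2m^2\leq\chi^{1/100}$ and
$B^2\leq4^{28}\chi^{0.28}\leq\chi^{1/2}$. Hence
$\Ex|T|^{2m}\leq8\chi^{m-2mn}$, and Markov's inequality gives
\begin{equation}
\Pr\big(|T|>\chi^{1-n}\big)\leq8\chi^{-m}.
\end{equation}
There are fewer than $2^{m+1}$ such words, each with $\chi^{16}$ matrix
elements. Outside an event of probability at most
$16\chi^{16}(2/\chi)^m\leq\exp(-\chi^{1/200})$, we therefore have
\begin{equation}
\|\cD_wQ\|\leq\chi^8\cdot\chi^{1-|w|}\qquad\text{whenever }1\leq|w|\leq m.
\end{equation}

The rest is deterministic. Cut a word of any length $n$ into
$\lceil n/m\rceil$ pieces of length at most $m$, and insert $Q$ between them
using \eqref{eq:Q}. With \eqref{eq:norms} this gives
\begin{equation}
\|\cD_wQ\|_\diamond\leq\chi^4\,\chi^{9\lceil n/m\rceil-n}
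\leq\chi^{13}\,2^{-n\Delta}. \label{eq:allwords}
\end{equation}
Since $m\geq126$, we have $\chi^{13}\leq2^{14\Delta}$. Equation
\eqref{eq:interval} now gives \eqref{eq:main}.

Next let $S$ be any set of $\ell$ sites. The past of one site has at most three
sites per layer, so the past of $S$ has at most $3\ell$. Its number of
connected components is at most $\ell$ and cannot increase toward the past.
The layers thus split into at most $\ell$ ranges on which this number is
constant. From each range remove the latest $r=\lceil\log_23\ell\rceil$ steps.

In what remains of a range, the components have at most four sites each and
share no gates. If $n'\geq1$ steps remain, the evolution is a tensor product of
at most $\ell$ channels $\Phi_i$. Each $\Phi_i$ is some $\cD_w$ with $|w|=n'$,
with its unused inputs maximally mixed and its unused outputs traced out.
Telescoping and \eqref{eq:allwords} give
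\begin{equation}
\Big\|\Big(\bigotimes_i\Phi_i\Big)Q\Big\|_\diamond
=\Big\|\bigotimes_i\Phi_i-\bigotimes_i(\Phi_iP)\Big\|_\diamond
\leq\ell\chi^{13}2^{-n'\Delta}.
\end{equation}
The lengths $n'$ add up to at least $n-\ell(r+1)$, and all other steps have
diamond norm one. By \eqref{eq:Q} and $\|Q\|_\diamond\leq2$,
\begin{equation}
h(S)\leq2\,(\ell\chi^{13})^\ell\,2^{-\Delta[n-\ell(r+1)]}.
\end{equation}
\eop

\subsection{Optimality of the rate}

The channel $\cE$ is not normal, so its singular values do not directly bound
$|\lambda_2|$ from below. We use the fluctuations of $\Tr\cE^n$ instead.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}(b):}
Let $S_n$ be the static patch in layer $n$, for which $f=2^{-n-1}$. Apply
$\Phi_{S_n}$ to a traceless eigenoperator of $\cE$, tensored with the maximally
mixed state of the other two initial sites. This shows that
\begin{equation}
h(S_n)\geq|\lambda_2|^n. \label{eq:lower}
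\end{equation}
On the event of part (a), letting $n\to\infty$ gives
$\chi|\lambda_2|\leq\chi\,2^{-\Delta}=\chi^{9/m}=1+o(1)$.

For the reverse inequality, let $n$ be the least odd integer exceeding
$(\ln\chi)^2$. For fixed $k$, both $M$ and $B$ are bounded by powers of
$\ln\chi$, so the errors in Proposition~\ref{prop:moments}(ii) tend to zero.
By the method of moments, $Z/\sqrt n$ converges in distribution to a standard
Gaussian. Since $n\to\infty$, we have $|Z|\geq1$ with probability tending to
one. The channel has $\chi^4-1$ eigenvalues on traceless operators, so on this
event
\begin{equation}
\chi^4|\lambda_2|^n\geq|\Tr\cE^n-1|\geq\chi^{-n}.
\end{equation}
Hence $\chi|\lambda_2|\geq\chi^{-4/n}\geq e^{-4/\ln\chi}$, which tends to one.

Finally, a bound $h(S)\leq Cf^{\log_2\chi+\epsilon}$ would imply
$\chi|\lambda_2|\leq2^{-\epsilon}$ by \eqref{eq:lower}. The probability of this
tends to zero.
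\eop

\section{Early times, entropy, and complementarity}

The constant in \eqref{eq:main} hides what happens in the first few steps. For
the static patch these can be treated directly.

\begin{thm}\label{thm:early}
Fix $0<\epsilon<1/2$. With probability tending to one as $\chi\to\infty$, the
channel $\cE$ has a unique fixed state $\rho_\star$, and
\begin{align}
\sup_\rho\|\cE^2(\rho)-\rho_\star\|_1&=O(\chi^{-1/2+\epsilon}),\label{eq:two}\\
\|\cE^3-\rho_\star\Tr\|_\diamond&=O(\chi^{-1/2+\epsilon}),\label{eq:three}\\
-\Tr\rho_\star\ln\rho_\star&=2\ln\chi-O(\chi^{-1+\epsilon}).\label{eq:entropy}
\end{align}
\end{thm}

\pf
Write $p,q$ for the one-site versions of $P,Q$. On the patch,
$Q=\Pi_1+\Pi_2$ with $\Pi_1=q\otimes p+p\otimes q$ and $\Pi_2=q\otimes q$. Let
$a=\chi^{-1/2+\epsilon/5}$. By Lemma~\ref{lem:onesite}, with probability
tending to one,
\begin{equation}
\|q\cL\|\leq a,\qquad\|q\cR\|\leq a,\qquad\|\Pi_1\Ad_U\Pi_1\|\leq2a.
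\end{equation}
Trace preservation gives $p\cL=p\cR=p$, and therefore
\begin{equation}
\Pi_1(\cR\otimes\cL)=q\cR\otimes p+p\otimes q\cL,\qquad
\Pi_2(\cR\otimes\cL)=q\cR\otimes q\cL. \label{eq:sectors}
\end{equation}
Let $X$ be traceless. The first of these maps sees only $\Pi_1X$, and its
output has norm at most $a\|\Pi_1X\|_2$. The output of the second has norm at
most $a^2\|X\|_2$. Thus
\begin{equation}
\|\cE X\|_2\leq a\|\Pi_1X\|_2+a^2\|X\|_2,\qquad
\|\Pi_1\cE X\|_2\leq3a^2\|X\|_2.
\end{equation}
Iterating these inequalities yields
\begin{equation}
\|\cE^2Q\|\leq5a^3,\qquad\|\cE^3Q\|\leq10a^4,\qquad\|\cE^3\Pi_2\|\leq5a^5.
\end{equation}
The first bound makes the fixed state unique. It also bounds the left side of
\eqref{eq:two} by $10\chi a^3$.

By \eqref{eq:norms}, $\|\cE^3\Pi_2\|_\diamond\leq5\chi^2a^5$. The map
$\cE^3(q\otimes p)$ is a partial trace followed by
$X\mapsto\cE^3(qX\otimes I/\chi)$. The latter has input dimension $\chi$ and
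norm at most $10a^4\chi^{-1/2}$, so its diamond norm is at most $10\chi a^4$.
The same holds for $\cE^3(p\otimes q)$. Adding the three terms and using
$\cE^3-\rho_\star\Tr=\cE^3Q(\id-\rho_\star\Tr)$ proves \eqref{eq:three}.

Equation \eqref{eq:sectors} also gives $\|Q\cE\|\leq3a$. Hence
\begin{equation}
\Tr\rho_\star^2=\chi^{-2}+\|Q\cE\rho_\star\|_2^2
\leq\chi^{-2}+9a^2\Tr\rho_\star^2 .
\end{equation}
The entropy lies between $-\ln\Tr\rho_\star^2$ and $2\ln\chi$, which proves
\eqref{eq:entropy}.
\eop

In \cite{BCCC} the Gibbons--Hawking entropy is matched to
$\ln\dim\Hil_{\rm static}$. Equation \eqref{eq:entropy} shows that the final
state attains this entropy, up to a vanishing correction.

The theorem also constrains the strong form of complementarity, in which the
patch and its horizon make up a closed system. Suppose that
$\cE^3(\rho)=\Tr_{\rm horizon}W\rho W^\dagger$ for all $\rho$, with one
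isometry $W:\Hil_{\rm static}\to\Hil_{\rm static}\otimes\Hil_{\rm horizon}$.
The Choi state of $\cE^3$ then has rank at most $\dim\Hil_{\rm horizon}$. By
\eqref{eq:three}, \eqref{eq:entropy} and Pinsker's inequality, this state is
within $o(1)$ of $I/\chi^4$ in trace norm. Therefore
\begin{equation}
\dim\Hil_{\rm horizon}\geq(1-o(1))\,\chi^4 .
\end{equation}
The modified network of \cite{BCCC} has a horizon of dimension $\chi^2$. For
typical tensors, no sequence of its recovery tensors can restore the ancillae
for all initial states through even three steps. This remains true if the
recovery tensors depend on time.

\section{Discussion}

At late times the layers are separated by a proper time $\ell_{\rm dS}\ln2$,
where $\ell_{\rm dS}$ is the de~Sitter radius. Theorem~\ref{thm:main} then says
that the slowest perturbation decays as $e^{-\Delta t/\ell_{\rm dS}}$, with
\begin{equation}
\Delta=\frac{S_{\rm dS}}{2\ln2}+o(1),\qquad S_{\rm dS}\equiv2\ln\chi .
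\end{equation}
This fixes, for a typical network, the exponent left free in \cite{KK}, and it
confirms the expectation of \cite{Swingle} that the exponent is large.

Ordinary fields in de~Sitter space have decay exponents of order one. A typical
MERA therefore contains no such fields. Any tensors that do describe them lie
in the exceptional set of Theorem~\ref{thm:main}(a), whose Haar measure is at
most $\exp(-e^{S_{\rm dS}/400})$. It would be interesting to find a natural
ensemble, perhaps with a symmetry, that protects a few slow modes.

Our results concern the binary network in $1+1$ dimensions, and the sharp rate
is asymptotic in $\chi$. We have not shown that three steps are necessary in
\eqref{eq:three}. We have described the typical fixed state, but the question
in \cite{BCCC} of exactly which fixed states are possible is not answered
here.

\appendix

\section{Haar averages with repeated tensors}
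\label{app:moments}

Here we prove Proposition~\ref{prop:moments}. Averages of independent random
tensors are commonly organized by domain walls \cite{Hayden}. Networks of fixed
size made from one repeated tensor were treated in \cite{HastingsFlow}, and
pairings that shift time, like our leading terms, appear in random Floquet
circuits \cite{CDC}. The new ingredient is Lemma~\ref{lem:rigid}, which
controls the number of pairings when the depth grows with $\chi$.

\subsection{The Weingarten formula}

For a permutation $\gamma$, let $|\gamma|$ be the number of points minus the
number of cycles. This is its length in transpositions, so it obeys the
triangle inequality. If $\gamma$ moves $b$ points, then $|\gamma|\geq b/2$,
with equality exactly when $\gamma^2=\id$.

For a Haar isometry $W$ into $\mathbb{C}^D$ and $p\leq D$, one has
\cite{Collins}
\begin{equation}
\Ex\prod_{a=1}^pW_{i_aj_a}\overline{W_{i'_aj'_a}}
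=\sum_{\sigma,\tau\in S_p}\Wg(\tau^{-1}\sigma)
\prod_{a=1}^p\delta_{i_ai'_{\sigma(a)}}\delta_{j_aj'_{\tau(a)}}.
\label{eq:wg}
\end{equation}
Collins and Matsumoto \cite[Theorem 3.2]{CM} proved that for
$D>\sqrt6\,p^{7/4}$,
\begin{equation}
1\leq\frac{D^{p+|\gamma|}\Wg(\gamma)}{\mathrm{Moeb}(\gamma)}
\leq\frac1{1-6p^{7/2}/D^2}. \label{eq:CM}
\end{equation}
Here $\mathrm{Moeb}(\gamma)$ is a signed product of Catalan numbers, with
$|\mathrm{Moeb}(\gamma)|\leq4^{|\gamma|}$ and $\mathrm{Moeb}(\id)=1$. For both
$U$ and $V$ we will have $D=\chi^2$ and $p\leq4M$, so the right side of
\eqref{eq:CM} is at most $2$.

\subsection{Diagrams and pairings}

Call one application of $\cD_0$, $\cD_1$ or $\cE$ a \emph{block}. The product
in part (i) consists of $k$ open chains of $n$ blocks. In part (ii) we use
$\Tr\cE^n-1=\Tr(Q\cE)^n$, whose $k$th power consists of $k$ closed cycles of
$n$ blocks. There are $M$ blocks in either case.

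The \emph{row} of a block is the set of wires leaving its isometries. Insert
$Q=\id-P$ on every row, acting jointly on all the wires of that row. In part
(i) this changes nothing, because $X$ is traceless. In part (ii) it turns
$\cE$ into $Q\cE$, as required. Expanding gives a sum, with sign $(-1)^{|A|}$,
over the set $A$ of blocks in which $P$ is chosen. In such a block each row
wire is cut in two. Its first half is traced out, and its second half starts in
the state $I/\chi$.

For each $A$ we form a directed graph. A gate $g$ gives an input vertex $g^-$
and an output vertex $g^+$, joined by an edge called a \emph{link}. The other
edges are the wires, each carrying a ket index and a bra index. Every loose end
of a wire gets its own vertex, called a \emph{terminal}. A source terminal
carries $\chi^{-1}$ times a unitary, which is $I$ or a factor of $X$. This
accounts for the prefactor $\chi^{-4}$ in part (i). A sink terminal carries $I$
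or a factor of $Y$.

Apply \eqref{eq:wg} to $U$ and to $V$. Each term is labeled by a
\emph{pairing} $\pi$: a permutation of the vertices that fixes the terminals
and preserves each of the four types $U^\pm,V^\pm$. It ties the ket indices at
a vertex $v$ to the bra indices at $\pi(v)$. We call $v$ \emph{moved} if
$\pi(v)\neq v$.

Let $e$ be an edge from $u$ to $v$. Define $s(e)$ to be the edge that leaves
$\pi(u)$ through the port by which $e$ leaves $u$. Define $t(e)$ to be the edge
that enters $\pi(v)$ through the port by which $e$ enters $v$. Then
$\gamma=s^{-1}t$ permutes the wires and the links separately. We call $e$
\emph{broken} if $\gamma(e)\neq e$. The definitions imply the following rule.

\begin{quote}
$(\ast)$ If an edge from $u$ to $v$ is unbroken, then $\pi(u)$ and $\pi(v)$ are
joined through the same ports. In particular $\pi(u)$ determines $\pi(v)$, and
$u$ is moved if and only if $v$ is moved.
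\end{quote}

The ket index of a wire $e$ is tied to the bra indices of $s(e)$ and $t(e)$, so
the index loops correspond to the cycles of $\gamma$ on wires. Each loop gives
the trace of a product of unitaries, which has modulus at most $\chi$. Each
gate has two outgoing wires and supplies a factor $D^{-1}=\chi^{-2}$ through
\eqref{eq:CM}. Each source has one outgoing wire and supplies $\chi^{-1}$.
There is thus one factor $\chi^{-1}$ for each wire. If $b$ edges are broken,
the term labeled by $(\pi,A)$ has modulus at most
\begin{equation}
4\,(4/\chi^2)^{|\gamma_{\rm links}|}\,\chi^{-|\gamma_{\rm wires}|}
\leq4\chi^{-|\gamma|}\leq4\chi^{-b/2}. \label{eq:weight}
\end{equation}

\subsection{The cost of a block}

Call $\pi$ \emph{admissible} if every block contains a moved $V^+$ and a moved
$U^-$. Assign to each block its links, its row wires (both halves, if cut), and
the wires leaving its disentanglers. No edge is assigned twice.

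\begin{lem}\label{lem:cost}
For an inadmissible pairing, the sum over $A$ vanishes. For an admissible
pairing, every block has at least two broken row wires, and every block in $A$
has at least four.
\end{lem}

\pf
For fixed $\pi$, summing over $A$ restores the projections $Q$. If all the
$V^+$ of a block are fixed, their Kronecker deltas feed the identity operator
into the row, and $Q(I)=0$. If all the $U^-$ are fixed, the whole row is traced
out, and $\Tr\circ\,Q=0$.

Now let $\pi$ be admissible. An uncut row is a path
\begin{equation}
\text{terminal},\ V^+,\ U^-,\ V^+,\ \dots,\ U^-,\ V^+,\ \text{terminal}.
\label{eq:path}
\end{equation}
Its ends are fixed and it contains a moved vertex. By $(\ast)$, each maximal
run of moved vertices is bounded by two broken wires. In a cut row, a moved
$V^+$ and a moved $U^-$ are each joined to two terminals, which gives four
broken wires.
\eop

From now on $\pi$ is admissible. Call a block \emph{regular} if exactly two of
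its edges are broken. A regular block is not in $A$, and its moved vertices in
\eqref{eq:path} form a single run with unbroken internal wires. Its links and
the wires leaving its disentanglers are unbroken. In particular, each of its
gates is moved or fixed as a whole. Call a block \emph{interior} if it is
regular and has a regular predecessor and a regular successor.

\begin{lem}\label{lem:rigid}
In an interior block the moved gates are one disentangler and the two
isometries that feed it. For given $A$, the restriction of $\pi$ to an interior
block is determined by its restriction to the preceding block.
\end{lem}

\pf
Let $u_i$ and $v_i$ be the numbers of moved disentanglers and isometries in a
regular block $i$. Admissibility gives $u_i\geq1$. Both outputs of a moved
disentangler are unbroken, so by $(\ast)$ they end on moved vertices. These
must be isometries of the next block, of which there are at most four. Hence
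$u_i\leq2$.

Suppose that block $i+1$ is also regular. Each of its isometries is fed by an
unbroken wire from a disentangler of block $i$, so $v_{i+1}=2u_i$. Its moved
vertices form one run, so
\begin{equation}
2\geq u_{i+1}\geq v_{i+1}-1=2u_i-1 .
\end{equation}
This forces $u_i=1$. For an interior block $i$ we conclude that
$u_{i-1}=u_i=1$ and $v_i=2$. Its run is therefore $V^+,U^-,V^+$.

Now apply $(\ast)$ repeatedly. The wires from block $i-1$ determine $\pi$ on
the $V^-$ of block $i$, and the links determine it on the $V^+$. The only moved
$U^-$ lies between the two moved $V^+$, and an unbroken row wire determines its
image. The remaining links determine $\pi$ on the $U^+$.
\eop

\subsection{Summing the terms}

\noindent{\bf Proof of Proposition~\ref{prop:moments}:}
Consider the terms with exactly $j$ irregular blocks. There are at most $M^j$
choices for these blocks. Since $A$ is a subset of them, there are at most
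$2^j$ choices for $A$.

By Lemma~\ref{lem:rigid}, $\pi$ is determined by its values on the irregular
blocks, their neighbors, and the two end blocks of each open chain. For a
closed cycle we use one marked block in place of the two ends. These are at
most $3j+2k$ blocks. A block has at most $14$ gate vertices, each with at most
$4M$ possible images, so there are at most $B^{3j+2k}$ choices for $\pi$.

Each such term has $b\geq2M+j$. By \eqref{eq:weight}, their total modulus is at
most
\begin{equation}
(2M)^jB^{3j+2k}\cdot4\chi^{-M-j/2}=4B^{2k}\chi^{-M}\eta^j. \label{eq:sum}
\end{equation}
Our hypotheses give $\eta\leq2\cdot4^{42}\chi^{-0.07}\leq1/2$. Summing over
$j\geq0$ proves (i).

For (ii), the terms with $j\geq1$ contribute at most $8\eta B^{2k}$ to
$\Ex Z^k$. If $j=0$, then $A$ is empty and every block is interior. A block of
$\cE$ has only three gates, so all gates are moved. The broken edges are
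exactly the two discarded wires of each block.

By $(\ast)$, such a pairing maps whole blocks to whole blocks, preserving left
and right. It is therefore induced by a permutation $\varphi$ of the $M$ blocks
that has no fixed point and commutes with the map sending each block to its
successor. Conversely, every such $\varphi$ gives a term with $j=0$. The
permutation $\gamma$ acts as $\varphi^{-1}$ on the left discarded wires, as
$\varphi^{-1}$ on the right ones, and trivially elsewhere. Every loop equals
$\chi$, so by \eqref{eq:CM} the contribution to $\Ex Z^k$ is
\begin{equation}
\big[1+O(M^{7/2}\chi^{-4})\big]\,\chi^{M-2|\varphi|}.
\end{equation}
The exponent is zero if $\varphi$ is an involution, and at most $-1$
otherwise.

A permutation commuting with the successor map permutes the $k$ cycles and
rotates each of them, so there are $k!\,n^k$ such permutations. An involution
without fixed points cannot map a cycle of odd length to itself. It must match
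the cycles in pairs, with $n$ possible relative rotations for each pair. There
are $(k-1)!!\,n^{k/2}$ such involutions for even $k$ and none for odd $k$. In
both cases this number is $\mu_kn^{k/2}$, which proves (ii).
\eop

\section{One-site channels}

The estimate below is of the kind known for random quantum expanders
\cite{HastingsExp,GJN,LPG}. We include a proof for the ensembles needed in
Theorem~\ref{thm:early}, whose notation we use.

\begin{lem}\label{lem:onesite}
Fix $\delta>0$ and let $a=\chi^{-1/2+\delta}$. With probability tending to one,
$\|q\cL\|\leq a$, $\|q\cR\|\leq a$ and $\|\Pi_1\Ad_U\Pi_1\|\leq2a$.
\end{lem}

\pf
For $i,j\in\{1,2\}$, let $\mathcal{U}_{ji}$ be the channel that places its
input on site $i$ and $I/\chi$ on the other site, applies $U$, and keeps site
$j$. The map $\Pi_1\Ad_U\Pi_1$ is a $2\times2$ block matrix with blocks
$q\,\mathcal{U}_{ji}\,q$. It suffices to show that $\|q\Phi\|\leq a$ when
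$\Phi$ is $\cL$, $\cR$ or one of the $\mathcal{U}_{ji}$.

Fix $k$, and let $F_\sigma$ permute $2k$ copies of $\Hil_*$ according to
$\sigma$. Put
\begin{equation}
\alpha=(1\,2)(3\,4)\cdots(2k-1\;2k),\qquad\beta=(2\,3)(4\,5)\cdots(2k\;1),
\end{equation}
so that $|\alpha\beta|=2k-2$. An orthonormal Hermitian operator basis satisfies
$\sum_xH_x\otimes H_x=F$, and omitting the identity element gives $F-I/\chi$.
Expanding in this basis,
\begin{equation}
\|q\Phi\|^{2k}\leq\Tr(\Phi^\dagger q\Phi)^k
=\Tr\big[\Omega\,\Phi^{\otimes2k}(F_\beta)\big],\qquad
\Omega=(F-I/\chi)^{\otimes k},
\end{equation}
where the factors of $\Omega$ act on the pairs of $\alpha$.

For $\Phi=\cL$ or $\cR$, equations \eqref{eq:wg} and \eqref{eq:CM} bound the
expectation by
\begin{equation}
C_k\sum_{\sigma,\tau\in S_{2k}}\chi^{-4k-2|\tau^{-1}\sigma|}\,
\chi^{2k-|\beta\tau|}\,\chi^{2k-|\sigma|}\,|\Tr(\Omega F_\sigma)|.
\end{equation}
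For $\Phi=\mathcal{U}_{ji}$ there is a further factor $\chi^{-|\tau|}\leq1$.

Either partial trace of $F-I/\chi$ vanishes. So $\Tr(\Omega F_\sigma)=0$ if
$\sigma$ has a fixed point, and we may assume $|\sigma|\geq k$. Expanding
$\Omega$ and using the triangle inequality gives
$|\Tr(\Omega F_\sigma)|\leq2^k\chi^{2k-|\alpha\sigma|}$. The power of $\chi$ in
each term is thus at most
\begin{equation}
2k-|\sigma|-\big(|\alpha\sigma|+|\tau^{-1}\sigma|+|\beta\tau|\big)
\leq k-|\alpha\beta|=2-k .
\end{equation}
Markov's inequality gives $\Pr(\|q\Phi\|>a)\leq C_k'\chi^{2-2k\delta}$, which
tends to zero for $k>1/\delta$.
\eop

\end{document}
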